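\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[Radial precompactness for the Lin-Ni-Takagi problem]{A short proof of radial precompactness at the first critical exponent for the Lin-Ni-Takagi problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider radial solutions with bounded energy of $-\Delta u+u=|u|^{p-2}u$ in a ball of $\R^N$, with Neumann boundary condition, as $p\to2^*=\frac{2N}{N-2}$. Bonheure, Casteras and Premoselli proved that they are precompact if $p\ge2^*$ and $N\ge7$, and also if $p=2^*$, apart from exceptional radii in dimensions $3$ and $6$. Their proof rests on a sharp pointwise decomposition into bubbles. We give a proof that uses no bubbles: we write the Pohozaev identity at the last radius where the slope of the solution has a prescribed value, and we apply H\"older's inequality. The same argument recovers their classification of the cases where blow-up is possible. We also remove the exceptional radii, as they conjectured.
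\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

Fix $N\ge3$ and $R>0$, and denote by $B_R$ the ball of $\R^N$ with centre $0$ and radius $R$. This note is about sequences of radial solutions $u_k\in C^2(\overline{B_R})$, of arbitrary sign, of the Lin-Ni-Takagi problem
\begin{equation}\label{LNT}
\left\{\begin{aligned}
-\Delta u_k+u_k&=|u_k|^{p_k-2}u_k&&\text{in }B_R,\\
\partial_\nu u_k&=0&&\text{on }\partial B_R,
\end{aligned}\right.
\qquad p_k>2,\quad p_k\to2^*=\frac{2N}{N-2}.
\end{equation}
The problem describes steady states of the Keller-Segel model of chemotaxis \cite{KS,LNT}. At the critical exponent its radial solutions depend strongly on the dimension, as was found in \cite{AY,BKP} in connection with the Lin-Ni conjecture.

We assume throughout that the energy is bounded:
\begin{equation}\label{energy}
\sup_k\|u_k\|_{H^1(B_R)}<+\infty.
\end{equation}
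Bonheure, Casteras and Premoselli \cite{BCP} assume a bound in $L^{\alpha_k}(B_R)$, with $\alpha_k=\max(2^*,\frac N2p_k-N)$. This implies \eqref{energy}, because $\alpha_k\ge p_k$ and $\|u_k\|_{H^1}^2=\int_{B_R}|u_k|^{p_k}dx$. Our purpose is to give a short proof of their two main results, \cite[Theorems 1.1 and 1.2]{BCP}.

\begin{thm}[Dimensions $N\ge7$]\label{th7}\mbox{ }\\
Let $N\ge7$ and $p_k\ge2^*$ for all $k$. If $(u_k)_k$ satisfies \eqref{LNT} and \eqref{energy}, then it is precompact in $C^2(\overline{B_R})$.
\end{thm}

For the second result, let $U$ be the solution of
\begin{equation}\label{defU}
-U''-\frac5rU'+U=U^2\quad\text{in }(0,+\infty),\qquad U(0)=\frac12,\quad U'(0)=0,
\end{equation}
and let $R_1<R_2<\cdots$ be its positive critical points. There are infinitely many by \cite{Ni}.

\begin{thm}[Critical exponent]\label{thcrit}\mbox{ }\\
Let $p_k=2^*$ for all $k$, and let $(u_k)_k$ satisfy \eqref{LNT} and \eqref{energy}.
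\begin{itemize}
\item If $N\ne6$, then $(u_k)_k$ is precompact in $C^2(\overline{B_R})$.
\item If $N=6$, the same holds whenever $R\notin\{R_\ell\}_{\ell\ge1}$. Moreover $R_{\ell+1}-R_\ell\ge\pi/\sqrt2$.
\end{itemize}
\end{thm}

For $N=3$ the statement in \cite{BCP} excludes one radius $R^*$. It is the positive root of $R\tanh R=1$, see Remark \ref{mass} below.

\medskip

The proof also gives the necessary conditions for blow-up of \cite[Theorems 1.4, 1.5 and 3.1]{BCP}. A sequence of positive solutions \emph{blows up} if $\|u_k\|_{L^\infty}\to+\infty$. Let $B_0(r)=(N(N-2))^{\frac{N-2}4}(1+r^2)^{-\frac{N-2}2}$. A \emph{bubbling scale} is a positive sequence $\mu_k\to0$ such that $\mu_k^{2/(p_k-2)}u_k(\mu_k\,\cdot)\to B_0$ locally uniformly in $(0,+\infty)$. Counting bubbles as in \cite[Section 2]{BCP}, we say that there is a \emph{single bubble} if a bubbling scale exists and no subsequence has two of them, $\mu_k$ and $\nu_k$, with $\mu_k=o(\nu_k)$.

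\begin{thm}[Necessary conditions for blow-up]\label{thclass}\mbox{ }\\
Let $(u_k)_k$ be a sequence of positive solutions of \eqref{LNT} that blows up and converges weakly to $u_0$ in $H^1(B_R)$.

$1)$ Suppose that $p_k\le2^*$ for all $k$. Then
\begin{itemize}
\item $u_0\equiv0$ if $N\le5$, and $u_0(0)\le\frac12$ if $N=6$;
\item $R>R^*$ if $N=3$;
\item there is a single bubble if $N\le6$.
\end{itemize}

$2)$ Suppose that $p_k\ge2^*$ for all $k$. Then
\begin{itemize}
\item $N\le6$, and $u_0(0)\ge\frac12$ if $N=6$;
\item either $u_0>0$, or else $u_0\equiv0$, $N=3$ and $R\le R^*$.
\end{itemize}
\end{thm}

Finally, the radii $R_\ell$ are not true exceptions. Together with Theorem \ref{thcrit}, the next result proves \cite[Conjecture 1.3]{BCP}.

\begin{thm}[All radii in dimension $N=6$]\label{th6}\mbox{ }\\
Let $N=6$, $p_k=3$ for all $k$, and let $R>0$ be arbitrary. If $(u_k)_k$ satisfies \eqref{LNT} and \eqref{energy}, then it is precompact in $C^2(\overline{B_R})$.
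\end{thm}

We do not revisit the construction of blowing up solutions in \cite[Section 4]{BCP}.

\subsection{Comparison with earlier work}

The only earlier proof of Theorems \ref{th7} and \ref{thcrit} that we know is the one in \cite{BCP}. It extracts all the bubbling scales by induction, controls the regions between them with barriers, and uses Green's representation formula to reach a pointwise expansion of $u_k$. This expansion then serves to evaluate each term of a Pohozaev identity. The method also applies without symmetry; see \cite{CP} for a recent instance.

Our observation is that the integrals need not be evaluated. It is enough to compare two of them. Take $p_k=2^*$, suppose that $u_k$ blows up, and let $r_k$ be the last radius at which $|u_k'|$ equals a large fixed constant. On $[r_k,R]$ the functions $u_k$ are uniformly Lipschitz by definition, so $u_k(r_k)$ and $u_k'(r_k)$ are known without any estimate. The Pohozaev identity in $B_{r_k}$ then says that
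\[
\int_{B_{r_k}}u_k^2\,dx=\Big(\frac{N-2}2u_0(0)+o(1)\Big)\int_{B_{r_k}}u_k^{2^*-1}dx,
\]
while the mean value of $u_k^{2^*-1}$ in $B_{r_k}$ tends to infinity. By H\"older's inequality this is impossible if $2^*-1<2$, that is if $N\ge7$. It forces $u_0(0)=\frac12$ if $N=6$, and $u_0(0)=0$ if $N\le5$. The case $u_0\equiv0$ is then handled with Fatou's lemma.

Several ingredients are borrowed. Excluding blow-up for $N\ge7$ by a Pohozaev identity \cite{Poh} on a shrinking ball is the strategy of Devillanova and Solimini \cite{DS} and of \cite{BCP}; there the radius is the square root of the largest bubbling scale. The role of the weak limit in dimension $6$ appears in the work of Druet \cite{Dru}, and in \cite{AGGPV} for radial solutions of the Dirichlet problem. The weighted identity that we use for $N=3$ is that of Brezis and Nirenberg \cite{BN}, with a hyperbolic weight in place of a trigonometric one. Step 1 of the proof of Theorem \ref{th6} follows the idea of \cite[Lemma 3.5]{BCP}, which treats nondegenerate weak limits.

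Besides textbook facts on linear elliptic equations and on ODEs, the proofs use one quoted result, which is also the starting point of \cite{BCP}. It is the regularity theorem of Trudinger \cite{Tru}, see also \cite{BK}: \emph{if $2<p\le2^*$ and $u\in H^1(B_R)$ solves $-\Delta u+u=|u|^{p-2}u$ in the sense of distributions, then $u\in C^2(B_R)$.} In particular, assuming $u_k$ to be of class $C^2$ is no restriction when $p_k\le2^*$.

\subsection{Organization of the paper}
Section \ref{apriori} establishes the relation displayed above. Theorems \ref{th7} to \ref{thclass} are deduced from it in Section \ref{necessary}. Section \ref{six}, on which nothing else depends, contains the proof of Theorem \ref{th6}.

\section{A priori analysis of solutions with bounded energy}\label{apriori}

We write $\av fr=Nr^{-N}\int_0^rs^{N-1}f(s)\,ds$ for the mean value in $B_r$ of a radial function $f$, and we set
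\[
m=\frac{N-2}2,\qquad \e_k=m-\frac N{p_k},\qquad E_k=\frac{(u_k')^2}2+\frac{|u_k|^{p_k}}{p_k}-\frac{u_k^2}2.
\]
Note that $\e_k$ has the sign of $p_k-2^*$. By \eqref{LNT},
\[
E_k'=-\frac{N-1}r(u_k')^2\qquad\text{and}\qquad\big(r^NE_k+mr^{N-1}u_ku_k'\big)'=-r^{N-1}\big(u_k^2+\e_k|u_k|^{p_k}\big).
\]
Integrating \eqref{LNT} and the last equality, we obtain for $0<r\le R$
\begin{align}
\av{|u_k|^{p_k-2}u_k-u_k}r&=-\frac Nru_k'(r),\label{flux}\\
\av{u_k^2+\e_k|u_k|^{p_k}}r&=-\frac Nru_k'(r)\,mu_k(r)-NE_k(r).\label{poho}
\end{align}
The second formula is the Pohozaev identity. We begin with two standard reductions.

\medskip

\textbf{Blow-up and sign.} Since $E_k$ is nonincreasing, a bound on $u_k(0)$ gives a bound on $\|u_k\|_{L^\infty}$, and hence precompactness in $C^2(\overline{B_R})$ by elliptic estimates. If precompactness fails we may therefore assume, after extracting a subsequence and changing signs, that $u_k(0)\to+\infty$. If moreover $p_k\ge2^*$, then $u_k>0$ on $[0,R]$: at a zero of $u_k$ the left-hand side of \eqref{poho} would be positive and the right-hand side nonpositive. So in all four theorems we only have to study sequences such that
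\begin{equation}\label{blowup}
u_k>0,\qquad u_k(0)\to+\infty,\qquad u_k\rightharpoonup u_0\text{ in }H^1(B_R).
\end{equation}

\textbf{The weak limit.} Assume \eqref{blowup}. For $\delta>0$ the embedding $H^1(\delta,R)\subset C^0([\delta,R])$ is compact, and $r^{N-1}u_k'(r)=\int_r^Rs^{N-1}(u_k^{p_k-1}-u_k)\,ds$. Hence
\begin{equation}\label{conv}
u_k\to u_0\quad\text{in }C^1_{loc}((0,R]).
\end{equation}
By Sobolev's inequality $u_k^{p_k-1}$ is bounded in $L^s(B_R)$ for some $s>1$, so $u_0\ge0$ solves \eqref{LNT} with exponent $2^*$ in the weak sense. By Trudinger's theorem, and by the ODE near $r=R$, we have $u_0\in C^2(\overline{B_R})$. By the strong maximum principle and Hopf's lemma, either $u_0\equiv0$ or $u_0>0$ on $[0,R]$.

\medskip

We now define
\[
A_k(r)=\av{u_k^{p_k-1}}r\qquad\text{and}\qquad Q_k(r)=\frac{\av{u_k^2+\e_ku_k^{p_k}}r}{\av{u_k^{p_k-1}}r}.
\]
The following proposition takes the place of the pointwise theory of \cite{BCP}.

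\begin{prop}\label{key}
Assume \eqref{blowup}. There are radii $r_k\to0$ such that
\[
A_k(r_k)\to+\infty\qquad\text{and}\qquad Q_k(r_k)\to mu_0(0).
\]
\end{prop}

The radii come from a calculus lemma.

\begin{lem}\label{stop}
Let $f_k,f\in C^1([0,R])$ be such that $f_k\to f$ in $C^1_{loc}((0,R])$ and $|f_k(0)|\to+\infty$. Let $L=1+\max|f'|$. For large $k$ there are $r_k>0$ such that
\[
|f_k'(r_k)|=L,\qquad r_k\to0,\qquad f_k(r_k)\to f(0).
\]
\end{lem}

\begin{proof}
Since $f_k(R)$ is bounded, $\max|f_k'|\to+\infty$, whereas $|f_k'(R)|<L$ for large $k$. So there is a largest $r_k\in(0,R)$ with $|f_k'(r_k)|=L$, and $|f_k'|\le L$ on $[r_k,R]$. Fix $\delta\in(0,R)$. For large $k$ we have $|f_k'|<L$ on $[\delta,R]$, hence $r_k<\delta$ and $|f_k(r_k)-f_k(\delta)|\le L\delta$. Therefore $\limsup_k|f_k(r_k)-f(0)|\le2L\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
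Let $\rho_k$ be any radii with $|u_k'(\rho_k)|/\rho_k\to+\infty$. The left-hand side of \eqref{flux} is at least $-1$, so $u_k'(\rho_k)<0$ for large $k$, and $A_k(\rho_k)\to+\infty$. By H\"older's inequality $\av{u_k}{\rho_k}\le A_k(\rho_k)^{1/(p_k-1)}=o(A_k(\rho_k))$. Dividing \eqref{poho} by \eqref{flux} thus gives
\begin{equation}\label{quotient}
Q_k(\rho_k)=(1+o(1))\Big(mu_k(\rho_k)-\frac{\rho_kE_k(\rho_k)}{|u_k'(\rho_k)|}\Big).
\end{equation}
By \eqref{conv} we may take for $\rho_k$ the radii $r_k$ of Lemma \ref{stop}, with $f_k=u_k$ and $f=u_0$. Then $|u_k'(r_k)|=L$, $r_k\to0$ and $u_k(r_k)\to u_0(0)$. In particular $E_k(r_k)$ is bounded, and the right-hand side of \eqref{quotient} tends to $mu_0(0)$.
\end{proof}

\section{Obstructions to blow-up and proof of Theorems \ref{th7} to \ref{thclass}}\label{necessary}

\subsection{Proof of Theorem \ref{th7}}
If precompactness fails, we may assume \eqref{blowup}. Since $N\ge7$ we have $p_k\to2^*<3$. As $\e_k\ge0$, H\"older's inequality gives, for large $k$ and with the radii of Proposition \ref{key},
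\[
Q_k(r_k)\ge\frac{\av{u_k^2}{r_k}}{A_k(r_k)}\ge A_k(r_k)^{\frac{3-p_k}{p_k-1}}\to+\infty.
\]
This contradicts $Q_k(r_k)\to mu_0(0)$.\qed

\subsection{Classification of blow-up and the critical case}

We first explain how Theorem \ref{thcrit} follows from Theorem \ref{thclass}. The assertion about a single bubble is not used for this.

\begin{proof}[Proof of Theorem \ref{thcrit} from Theorem \ref{thclass}]
If precompactness fails, we may assume \eqref{blowup}, and both parts of Theorem \ref{thclass} apply. Thus $N\le6$. If $N\le5$, part 1) gives $u_0\equiv0$; then part 2) gives $N=3$ and $R\le R^*$, which contradicts part 1). So $N=6$ and $u_0(0)=\frac12$. By uniqueness for \eqref{defU} we have $u_0=U$ on $[0,R]$, whence $U'(R)=0$.

It remains to separate the $R_\ell$. The energy $\frac12(U')^2+\frac13U^3-\frac12U^2$ is nonincreasing and negative at $0$, so $U$ is global and $0<U<\frac32$. The function $z=r^{5/2}U'\not\equiv0$ solves $z''+(2U-1-\frac{35}{4r^2})z=0$, where the coefficient is less than $2$. By Sturm's comparison theorem its positive zeros are at least $\pi/\sqrt2$ apart.
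\end{proof}

\begin{proof}[Proof of Theorem \ref{thclass}]
Here \eqref{blowup} holds. The bound $N\le6$ in part 2) is Theorem \ref{th7}. The other assertions are contained in the four claims below.

\medskip

\noindent\textbf{Claim 1:} if $p_k\le2^*$, then $u_0\equiv0$ for $N\le5$ and $u_0(0)\le\frac12$ for $N=6$. If $p_k\ge2^*$ and $N=6$, then $u_0(0)\ge\frac12$.

By Proposition \ref{key} it suffices to show that, for any radii with $A_k(\rho_k)\to+\infty$,
\begin{equation}\label{compare}
\begin{aligned}
Q_k(\rho_k)&\le o(1)&&\text{if }N\le5\text{ and }p_k\le2^*,\\
Q_k(\rho_k)&\le1+o(1)&&\text{if }N=6\text{ and }p_k\le2^*,\\
Q_k(\rho_k)&\ge1+o(1)&&\text{if }N=6\text{ and }p_k\ge2^*.
\end{aligned}
\end{equation}
In the first case $\e_k\le0$ and $p_k\to2^*>3$, so H\"older's inequality gives $Q_k(\rho_k)\le A_k(\rho_k)^{\frac{3-p_k}{p_k-1}}\to0$. If $N=6$, then $Q_k$ is a mean value of $\varphi_k(u_k)$ with weight $u_k^{p_k-1}$, where
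\[
\varphi_k(t)=t^{3-p_k}+\frac{2(p_k-3)}{p_k}\,t,\qquad t>0.
\]
This function has a critical point at $\tau_k=(p_k/2)^{1/(p_k-2)}\to\frac32$, and $\varphi_k(\tau_k)\to1$. If $p_k\le3$ it is concave, so $\varphi_k\le\varphi_k(\tau_k)$. If $p_k\ge3$ it is convex, so $\varphi_k\ge\varphi_k(\tau_k)$. This proves \eqref{compare}.

\medskip

The next two claims concern the case $u_0\equiv0$. The function $u_k/u_k(R)$ then solves the linear ODE $\Delta w=(1-u_k^{p_k-2})w$, whose coefficient tends to $1$ locally uniformly in $(0,R]$. Hence it converges pointwise in $(0,R]$ to the radial solution $G\ge0$ of
\[
\Delta G=G,\qquad G(R)=1,\quad G'(R)=0.
\]
Since $-r^{N-1}G'(r)=\int_r^Rs^{N-1}G\,ds$, there is $c>0$ such that
\begin{equation}\label{pole}
G(r)\ge cr^{2-N}\quad\text{for small }r.
\end{equation}
If $N=3$, then $rG(r)=a\cosh r+b\sinh r$, with
\begin{equation}\label{ab}
a=R\cosh R-\sinh R>0,\qquad b=\cosh R-R\sinh R.
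\end{equation}
Observe that $b\ge0$ if and only if $R\le R^*$.

\medskip

\noindent\textbf{Claim 2:} if $p_k\ge2^*$ and $u_0\equiv0$, then $N=3$ and $R\le R^*$.

At $r=R$, identity \eqref{poho} gives $\av{u_k^2}R\le\frac N2u_k(R)^2$. By Fatou's lemma,
\[
\int_0^Rr^{N-1}G^2\,dr\le\frac{R^N}2.
\]
For $N\ge4$ the integral diverges by \eqref{pole}. For $N=3$ it equals $\frac12(R^3-ab)$, so $b\ge0$.

\medskip

\noindent\textbf{Claim 3:} if $p_k\le2^*$ and $N=3$, then $R>R^*$.

We have $u_0\equiv0$ by Claim 1. The function $y=ru_k$ solves $y''=y-r^{2-p_k}y^{p_k-1}$. Let $\psi(r)=\sinh2r$ and
\[
H=\psi\Big((y')^2+y^2+\frac2{p_k}r^{2-p_k}y^{p_k}\Big)-\psi'yy'.
\]
We differentiate using $\psi''=4\psi$. Since $p_k\le6$ and $r\psi'-\psi\ge r^3$, we find
\[
H'=\Big[\Big(1+\frac2{p_k}\Big)r\psi'-\Big(2-\frac4{p_k}\Big)\psi\Big]ru_k^{p_k}\ge(r\psi'-\psi)\,ru_k^{p_k}\ge r^4u_k^{p_k}.
\]
Moreover $H(0)=0$ and, because $y(R)=Ru_k(R)$ and $y'(R)=u_k(R)$,
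\[
H(R)=-2ab\,u_k(R)^2+\frac2{p_k}R^2\psi(R)\,u_k(R)^{p_k}.
\]
If $b\ge0$, it follows that $\int_0^Rr^4(u_k/u_k(R))^{p_k}dr\le R^2\psi(R)$. Fatou's lemma then gives $\int_0^Rr^4G^6dr<+\infty$, which contradicts \eqref{pole}.

\medskip

\noindent\textbf{Claim 4:} if $p_k\le2^*$ and $N\le6$, there is a single bubble.

Choose $\mu_k$ so that $\mu_k^{2/(p_k-2)}u_k(0)=B_0(0)$. The rescaled functions solve $-\Delta v+\mu_k^2v=v^{p_k-1}$ with the initial data of $B_0$, so they converge to $B_0$ by continuous dependence. Thus a bubbling scale exists.

Suppose now that a subsequence has two bubbling scales, again written $\mu_k=o(\nu_k)$, and let $V_k=r^2u_k^{p_k-2}$. Both $V_k(t\mu_k)$ and $V_k(t\nu_k)$ converge to $t^2B_0(t)^{2^*-2}$, which is positive at $t=1$ and tends to $0$ as $t\to+\infty$. So the minimum of $V_k$ on $[\mu_k,\nu_k]$ tends to $0$ and is attained at an interior point $\rho_k$. There $V_k'(\rho_k)=0$, that is
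\begin{equation}\label{neck}
-\rho_ku_k'(\rho_k)=\frac2{p_k-2}u_k(\rho_k)=(m+o(1))u_k(\rho_k).
\end{equation}
Next, $u_k(\rho_k)\ge u_k(\nu_k)\to+\infty$. Otherwise $u_k$ would have a local minimum in $(\rho_k,\nu_k)$, where $u_k\le1$ by \eqref{LNT} and hence $E_k<0$; but $E_k$ is nonincreasing and $E_k(\nu_k)>0$.

In particular $|u_k'(\rho_k)|/\rho_k\to+\infty$, so $A_k(\rho_k)\to+\infty$ and \eqref{quotient} applies. By \eqref{neck} and $V_k(\rho_k)\to0$ we have $\rho_k^2E_k(\rho_k)=(\frac{m^2}2+o(1))u_k(\rho_k)^2$. Therefore $Q_k(\rho_k)=(\frac m2+o(1))u_k(\rho_k)\to+\infty$, which contradicts \eqref{compare}.
\end{proof}

\begin{rmq}[The mass in dimension $N=3$]\label{mass}
The Neumann Green's function of $-\Delta+1$ with pole at $0$ is
\[
\frac{G(r)}{4\pi a}=\frac1{4\pi r}+\frac b{4\pi a}+O(r).
\]
By \eqref{ab} its constant term has the sign of $R^*-R$, in agreement with \cite{dPMRW}. Our conditions on $R$ therefore give the mass conditions of \cite[Theorem 3.1]{BCP}, with a strict inequality when $p_k\le2^*$.
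\end{rmq}

\section{The exceptional radii in dimension six}\label{six}

In this section we prove Theorem \ref{th6} by applying Lemma \ref{stop} a second time, to the normalised difference between $u_k$ and its limit. Let $N=6$, $p_k=3$, and assume \eqref{blowup} for a contradiction. The letters $c,C$ denote positive constants independent of $k$.

By Claim 1 we have $u_0(0)=\frac12$, and the equation gives $u_0''(0)=\frac1{24}$. Hence, as $r\to0$,
\[
h:=1-2u_0\sim-\frac{r^2}{24}\qquad\text{and}\qquad q:=-h-\frac r2h'\sim\frac{r^2}{12}.
\]
Let $t_k=u_k(R)-u_0(R)\to0$. For large $k$ we have $u_k\ne u_0$, so $t_k\ne0$ by uniqueness for the Cauchy problem at $R$. The function $w_k=(u_k-u_0)/t_k$ satisfies $|w_k(0)|\to+\infty$ and
\begin{equation}\label{eqw}
\Delta w_k=hw_k-t_kw_k^2,\qquad w_k(R)=1,\quad w_k'(R)=0.
\end{equation}
Since $t_kw_k\to0$ locally uniformly in $(0,R]$, the functions $w_k$ converge in $C^1_{loc}((0,R])$ to the radial solution $W$ of $\Delta W=hW$ with $W(R)=1$ and $W'(R)=0$. The Pohozaev identity for \eqref{eqw}, which is checked by differentiation, reads
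\begin{equation}\label{poho6}
\int_0^rs^5qw_k^2\,ds=2r^5w_kw_k'+r^6\Big(\frac{(w_k')^2}2+\frac{t_kw_k^3}3-\frac{hw_k^2}2\Big).
\end{equation}

\medskip

\textbf{Step 1: $W\in C^2(\overline{B_R})$ and $W(0)\ne0$.} At $r=R$ the right-hand side of \eqref{poho6} is bounded. Since $q\ge cr^2$ near $0$ and $w_k$ is uniformly bounded on each $[\delta,R]$, Fatou's lemma gives $\int_0^Rr^7W^2dr<+\infty$. Let $\phi\in C^2(\overline{B_R})$ be the radial solution of $\Delta\phi=h\phi$ with $\phi(0)=1$. The Wronskian $r^5(W'\phi-W\phi')$ is constant. If it were nonzero, integrating $(W/\phi)'$ would give $|W|\ge cr^{-4}$ near $0$, and the integral would diverge. So $W$ is a nonzero multiple of $\phi$.

\medskip

\textbf{Step 2: $w_k$ is bounded in $L^2(B_R)$.} Testing \eqref{eqw} against $W$ gives $\int_0^Rr^5Ww_k^2\,dr=0$. Choose $\delta>0$ such that $W/W(0)\ge\frac12$ on $[0,\delta]$. As $w_k$ is uniformly bounded on $[\delta,R]$, we obtain $\int_0^Rr^5w_k^2\,dr\le C$.

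\medskip

\textbf{Step 3: conclusion.} Lemma \ref{stop} provides $r_k\to0$ with $|w_k'(r_k)|=L$ and $w_k(r_k)\to W(0)\ne0$. Since $|q|\le Cr^2$, identity \eqref{poho6} at $r_k$ shows that, for large $k$,
\begin{equation}\label{lower}
\int_0^{r_k}r^7w_k^2\,dr\ge cr_k^5.
\end{equation}
We now bound this integral from above. Let $S_k=\max_{[0,r_k]}r^5|w_k'|$. Then
\[
|w_k|\le C+S_kr^{-4}\ \text{ on }(0,r_k],\qquad J_k:=\int_0^{r_k}r^5|hw_k|\,dr\le C(r_k^8+S_kr_k^4).
\]
By \eqref{eqw} we have $r^5w_k'-\int_0^rs^5hw_k\,ds=-t_k\int_0^rs^5w_k^2\,ds$, whose absolute value is nondecreasing in $r$. Comparing with $r=r_k$ gives $S_k\le Lr_k^5+2J_k$, and therefore $S_k\le Cr_k^5$ for large $k$. Using Step 2 on $[0,r_k^3]$ and the pointwise bound on $[r_k^3,r_k]$, we get
\[
\int_0^{r_k}r^7w_k^2\,dr\le Cr_k^6+C\int_{r_k^3}^{r_k}\Big(r^7+\frac{r_k^{10}}r\Big)dr\le Cr_k^6.
\]
This contradicts \eqref{lower} and proves Theorem \ref{th6}.\qed

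\begin{thebibliography}{dPMRW19}

\bibitem[AY91]{AY}
Adimurthi and S.~L. Yadava.
Existence and nonexistence of positive radial solutions of Neumann problems with critical Sobolev exponents.
\emph{Arch. Rational Mech. Anal.}, 115(3):275--296, 1991.

\bibitem[AGGPV20]{AGGPV}
A.~Amadori, F.~Gladiali, M.~Grossi, A.~Pistoia, and G.~Vaira.
A complete scenario on nodal radial solutions to the Brezis Nirenberg problem in low dimensions.
\emph{arXiv:2010.12311}, 2020.

\bibitem[BCP24]{BCP}
D.~Bonheure, J.-B. Casteras, and B.~Premoselli.
Classification of radial blow-up at the first critical exponent for the Lin-Ni-Takagi problem in the ball.
\emph{Math. Ann.}, 2024. Statements are numbered as in arXiv:2211.08962.

\bibitem[BK79]{BK}
H.~Brezis and T.~Kato.
Remarks on the Schr\"odinger operator with singular complex potentials.
\emph{J. Math. Pures Appl. (9)}, 58(2):137--151, 1979.

\bibitem[BKP91]{BKP}
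C.~Budd, M.~C. Knaap, and L.~A. Peletier.
Asymptotic behavior of solutions of elliptic equations with critical exponents and Neumann boundary conditions.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 117(3-4):225--250, 1991.

\bibitem[BN83]{BN}
H.~Brezis and L.~Nirenberg.
Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents.
\emph{Comm. Pure Appl. Math.}, 36(4):437--477, 1983.

\bibitem[CP26]{CP}
L.~Carletti and B.~Premoselli.
A priori bounds for energy-bounded solutions of critical polyharmonic equations.
\emph{arXiv:2605.29690}, 2026.

\bibitem[dPMRW19]{dPMRW}
M.~del Pino, M.~Musso, C.~Rom\'an, and J.~Wei.
Interior bubbling solutions for the critical Lin-Ni-Takagi problem in dimension 3.
\emph{J. Anal. Math.}, 137(2):813--843, 2019.

\bibitem[Dru03]{Dru}
O.~Druet.
From one bubble to several bubbles: the low-dimensional case.
\emph{J. Differential Geom.}, 63(3):399--473, 2003.

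\bibitem[DS02]{DS}
G.~Devillanova and S.~Solimini.
Concentration estimates and multiple solutions to elliptic problems at critical growth.
\emph{Adv. Differential Equations}, 7(10):1257--1280, 2002.

\bibitem[KS70]{KS}
E.~F. Keller and L.~A. Segel.
Initiation of slime mold aggregation viewed as an instability.
\emph{J. Theoret. Biol.}, 26(3):399--415, 1970.

\bibitem[LNT88]{LNT}
C.-S. Lin, W.-M. Ni, and I.~Takagi.
Large amplitude stationary solutions to a chemotaxis system.
\emph{J. Differential Equations}, 72(1):1--27, 1988.

\bibitem[Ni83]{Ni}
W.-M. Ni.
On the positive radial solutions of some semilinear elliptic equations on $\R^n$.
\emph{Appl. Math. Optim.}, 9(4):373--380, 1983.

\bibitem[Poh65]{Poh}
S.~I. Poho\v{z}aev.
On the eigenfunctions of the equation $\Delta u+\lambda f(u)=0$.
\emph{Dokl. Akad. Nauk SSSR}, 165:36--39, 1965.

\bibitem[Tru68]{Tru}
N.~S. Trudinger.
Remarks concerning the conformal deformation of Riemannian structures on compact manifolds.
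\emph{Ann. Scuola Norm. Sup. Pisa (3)}, 22:265--274, 1968.

\end{thebibliography}

\end{document}
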